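\documentclass[aps,pre,preprint,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Oblique Faraday rolls on ferrofluids in a horizontal magnetic field:
A universal threshold and the selection of the orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The onset of Faraday waves on a ferrofluid layer of finite depth $h$ in a
horizontal magnetic field is treated analytically, for any concave
magnetization law and all Floquet exponents. The field cannot lower the
critical acceleration below a floor $a_*$ which depends only on $h$, the
viscosity $\nu$, and the angular frequency $\omega$ of the vibrations. The
floor for harmonic and subharmonic waves is enclosed between explicit bounds.
For layers much deeper than $\delta=\sqrt{\nu/\omega}$ it is proved that the
floor belongs to a single wave number $k_*$, with
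$a_*\simeq(2\nu\omega/h)[1+\ln(h/\delta)]$ and
$k_*\simeq\ln(h/\delta)/(2h)$. For weakly damped waves an exact criterion
decides whether the first unstable rolls are parallel, oblique, or
perpendicular to the field. Oblique rolls set in exactly at $a_*$ and $k_*$,
whatever the gravity, the surface tension, and the magnetization. Magnetic
saturation limits their angle and suppresses them in very deep layers.
\end{abstract}

\maketitle

\section{\label{intro}Introduction}

A liquid layer which is shaken vertically develops standing surface waves once
the acceleration exceeds a critical value \cite{Faraday}. Kumar and Tuckerman
\cite{KT} reduced the calculation of this value for viscous fluids to a Floquet
problem, which they solved numerically. The single layer of finite depth is
treated in \cite{Kumar}, and Chen and Vi\~nals \cite{Chen} wrote the
subharmonic threshold in terms of a continued fraction. Viscosity enters the
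equation for the surface through a memory term \cite{Beyer,Cerda}. M\"uller
{\it et al.} \cite{Muller} expanded in the viscosity and found that the
subharmonic threshold is approximately given by the imaginary part of the
dispersion function. Their formula contains the damping in the bulk and in both
boundary layers, but no bound for the error. Nonlinear stability of the flat
surface under weak forcing is proved in \cite{Altizio}.

In a ferrofluid the restoring force of a surface wave can be changed from
outside. Zelazo and Melcher \cite{Zelazo} showed that a tangential magnetic
field stiffens the waves which run along the field. They also allowed for a
nonlinear magnetization. The effect has since been studied in wave turbulence
\cite{Dorbolo} and in the Rosensweig instability \cite{Korovin}.

The work closest to the present one is that of Mekhonoshin and Lange \cite{ML}.
For a linear magnetization law they computed the harmonic and subharmonic
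thresholds as functions of the field component along the wave vector. In their
example the threshold has a minimum at a nonzero induction $B^*$ for depths
$h\ge1.14$~mm, and it increases monotonically for $h\le1.13$~mm. They explained
the minimum by the competition of bulk and bottom friction and concluded that an
induction $B_0>B^*$ selects oblique rolls with $\cos\theta=B^*/B_0$. They also
fitted a scaling law to their data and later included particle chains
\cite{ML2}. These results are numerical. No formula seems to be known for the
minimal threshold, the optimal field, or the critical depth, and it has not been
shown that the minimum is unique.

The purpose of this paper is to supply these formulas and proofs, without
assuming a linear magnetization or a particular type of response. The
wave number and the direction of a wave vary independently, so that in a
horizontal field the wave selects its own restoring force. An oblique wave
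therefore minimizes the threshold with respect to both the wave number and the
restoring force. This minimization contains no static property of the fluid,
and it is solved below.

\section{\label{system}System and basic equations}

An incompressible, nonconducting, Newtonian ferrofluid fills the region
$-h<z<\zeta(t,x,y)$ between a nonmagnetic bottom and air. It has the density
$\rho$, the kinematic viscosity $\nu$, and the surface tension $\sigma$. In the
frame of the container the gravity is $g_0+a\cos\omega t$. A uniform field $H_0$
points along the $x$ axis.

The magnetization is parallel to the local field. Its magnitude $M(H)$ is
smooth, nondecreasing, and concave, with $M(0)=0$ and $M>0$ for $H>0$. This
covers the linear law and the Langevin law. With $M_0=M(H_0)$, the chord and
tangent permeabilities
\begin{equation}
\mu_c=1+M_0/H_0,\qquad \mu_t=1+M'(H_0)
\end{equation}
are nonincreasing functions of $H_0$.

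Let $\mathbf v=(u,v,w)$, $p_1$, and $\nabla\phi$ be the small perturbations of
the velocity, the pressure, and the field. The linearized equations are
\cite{Zelazo,ML}
\begin{subequations}
\begin{gather}
\nabla\cdot\mathbf v=0,\qquad
\partial_t\mathbf v=-\nabla p_1/\rho+\nu\nabla^2\mathbf v,\label{stokes}\\
\mu_t\partial_{xx}\phi+\mu_c(\partial_{yy}+\partial_{zz})\phi=0 .
\label{maxwell}
\end{gather}
\end{subequations}
Outside the fluid the potential $\phi^{\rm e}$ is harmonic and decays, and it
equals $\phi$ on both boundaries. At $z=-h$ one has $\mathbf v=0$ and
$\mu_c\partial_z\phi=\partial_z\phi^{\rm e}$. At $z=0$ the tangential stresses
vanish, and
\begin{subequations}
\begin{gather}
w=\partial_t\zeta,\qquad
\mu_c\partial_z\phi-\partial_z\phi^{\rm e}=M_0\partial_x\zeta,\label{jump}\\
p_1-2\rho\nu\partial_zw=\rho(g_0+a\cos\omega t)\zeta
-\sigma\nabla_\perp^2\zeta-\mu_0M_0\partial_x\phi .\label{normal}
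\end{gather}
\end{subequations}

\section{\label{linear}Linear stability analysis}

Consider a perturbation proportional to $e^{i\mathbf k\cdot\mathbf r}$. Let
$\theta$ be the angle between $\mathbf k$ and the field, and put $d=kh$. By
symmetry it suffices to take $0\le\theta\le\pi/2$.

The {\em magnetic problem} is solved first. Equation (\ref{maxwell}) and the
condition at the bottom give $\mu_c\phi'(0)=kY\phi(0)$, where
\begin{equation}
Y=\mu_c\beta\,\frac{1+\mu_c\beta\tanh\beta d}{\mu_c\beta+\tanh\beta d},\qquad
\beta^2=\sin^2\theta+\frac{\mu_t}{\mu_c}\cos^2\theta .
\end{equation}
Equation (\ref{jump}) then yields $\phi(0)=iM_0\zeta\cos\theta/(1+Y)$. The right
side of Eq.~(\ref{normal}) becomes $\rho(G+a\cos\omega t)\zeta$ with the
stiffness
\begin{equation}
G=G_0(k)+Q(k,\theta),\qquad G_0=g_0+\frac{\sigma k^2}{\rho},\qquad
Q=\frac{\mu_0M_0^2k\cos^2\theta}{\rho(1+Y)} .\label{G}
\end{equation}
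The same boundary value problem has the variational form
\[
kY=\min_{\phi(0)=1}\Big\{k\phi(-h)^2+\int_{-h}^0\big[\mu_c\phi'^2
+k^2(\mu_c\sin^2\theta+\mu_t\cos^2\theta)\phi^2\big]dz\Big\}.
\]
It shows that $Y/\cos^2\theta$ is nondecreasing in $\theta$, and that $Y$ is
increasing in $\mu_c$ and nondecreasing in $\mu_t$. Hence $Q$ falls strictly
from $Q(k,0)$ to zero as $\theta$ goes from $0$ to $\pi/2$, and for
$\theta<\pi/2$ it increases strictly with $H_0$. The waves available in a given
field therefore fill the strip
\begin{equation}
G_0(k)\le G\le G_0(k)+Q(k,0)\label{strip}
\end{equation}
of the $(k,G)$ plane. For $H_0>0$ each point of the strip belongs to exactly one
angle.

For the {\em hydrodynamic problem}, time is measured in units of $1/\omega$,
length in units of $\delta=\sqrt{\nu/\omega}$, and acceleration in units of
$\omega^2\delta$. Formulas which display $\nu$, $\omega$, or $\delta$ are
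dimensional. All constants implied by $O(\cdot)$ are pure numbers.

The horizontal velocity perpendicular to $\mathbf k$ decouples and decays. A
deformation $\zeta\propto e^{st}$ is sustained by a surface pressure $\rho\Pi$
with $\Pi=-D(s)\zeta$. The dispersion function $D$ is known \cite{Kumar,ML}.
After separation of the first term it reads
\begin{equation}
D=\frac{P^2C}{k}+\frac{P^2S^{-2}-4k^2q^2+4k^3qC\coth qh
-4kqP/(S\sinh qh)}{q\coth qh-kC},\label{D}
\end{equation}
where $q^2=k^2+s$, $\re q>0$, $P=k^2+q^2$, $C=\coth d$, and $S=\sinh d$.

The inequalities needed below follow from a modal expansion of $D$, which is a
form of the memory description in \cite{Beyer,Cerda}. For profiles with
$w(-h)=w'(-h)=0$ define the forms of kinetic energy and dissipation,
\begin{align*}
\mathcal K[w,\psi]&=\int_{-h}^0(w\psi+k^{-2}w'\psi')\,dz,\\
\mathcal D[w,\psi]&=\int_{-h}^0\big[4w'\psi'
+k^{-2}(w''+k^2w)(\psi''+k^2\psi)\big]dz .
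\end{align*}
The weak form of Eq.~(\ref{stokes}) is
$s\mathcal K[w,\psi]+\mathcal D[w,\psi]=-\Pi\psi(0)$. Let $w_S$ minimize
$\mathcal D$ under the condition $w(0)=1$, and call the minimum $\gamma$. On the
subspace $\psi(0)=0$ the form $\mathcal D$ has $\mathcal K$-orthonormal
eigenfunctions $\psi_j$ with eigenvalues $\lambda_j>0$. Put
$r_j=\mathcal K[w_S,\psi_j]$ and note that $\mathcal D[w_S,\psi_j]=0$. Testing
with $\psi_j$ gives $w=w(0)[w_S-\sum_jsr_j\psi_j/(s+\lambda_j)]$. Testing with
$w_S$ and using $w(0)=s\zeta$ gives
\begin{equation}
D(s)=ms^2+\gamma s+\sum_j\frac{r_j^2\lambda_js^2}{s+\lambda_j},\qquad
m=\mathcal K[w_S,w_S]-\sum_jr_j^2 .
\end{equation}
By Parseval's identity $m$ is the minimum of $\mathcal K$ under the conditions
$w(0)=1$ and $w(-h)=0$ alone, which is attained by the potential flow. The value
$\gamma=D'(0)$ is that of creeping flow \cite{Orchard}. Thus
\begin{equation}
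m=\frac Ck,\qquad
\gamma=2k\,\frac{\cosh^2d+d^2}{\sinh d\cosh d-d}\ge2kC,\qquad \gamma m\ge2 .
\label{mg}
\end{equation}

From here on $x$ and $y$ denote frequencies. Write $D(ix)=-X(x)+iI(x)$, so that
\[
X=mx^2+\sum_j\frac{r_j^2\lambda_j^2x^2}{x^2+\lambda_j^2},\qquad
I=\gamma x+\sum_j\frac{r_j^2\lambda_jx^3}{x^2+\lambda_j^2}.
\]
Term by term one finds
\begin{subequations}
\begin{gather}
X(y)-X(x)\ge m(y^2-x^2),\quad I(y)-I(x)\ge\gamma(y-x)\qquad(0\le x<y),
\label{P1}\\
0\le xX'\le2X,\qquad I\le xI'\le3I,\label{P2}\\
X(y)\le4[X(y)-X(\tfrac12)]+I(y)\qquad(y\ge\tfrac34).\label{P3}
\end{gather}
\end{subequations}
In the last line the terms with $\lambda_j\le1/2$ are bounded by those of $I$.
Every other term of $X$ loses at least $5/18$ of its value when $y$ is replaced
by $1/2$. The abbreviations $I_0=I(1/2)$ and $I_1=I(3/2)$ will be used. They
satisfy $I_1\ge3I_0\ge3kC$.

A {\em neutral Floquet mode} has the form
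$\zeta=\sum_n\zeta_ne^{i(\alpha+n)t}$. By conjugation and a shift of $n$ one can
take $0\le\alpha\le1/2$. The response is harmonic for $\alpha=0$ and subharmonic
for $\alpha=1/2$, but all intermediate values are admitted. With $b=a/2>0$ and
$W(x)=G+D(ix)$ the coefficients obey
\begin{equation}
W(\alpha+n)\zeta_n+b(\zeta_{n-1}+\zeta_{n+1})=0 .\label{rec}
\end{equation}
Since $|W(x)|\to\infty$, a decaying solution satisfies
$\zeta_n=-b\zeta_{n-1}/V(\alpha+n)$ for $n\ge0$, where $V$ is the convergent
continued fraction \cite{Chen,Gautschi}
\begin{equation}
V(x)=W(x)-\frac{b^2}{V(x+1)} .\label{V}
\end{equation}
Estimates for $V$ are obtained by induction from a cutoff downwards, and they
pass to the limit. In particular,
\begin{equation}
\im V(x)=I(x)+\frac{b^2\im V(x+1)}{|V(x+1)|^2}>I(x)\qquad(x\ge0),\label{ImV}
\end{equation}
so that no denominator vanishes. Matching with the corresponding solution for
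negative $n$ shows that a neutral mode exists if and only if
\begin{equation}
V(\alpha)\,\overline{V(1-\alpha)}=b^2 .\label{neutral}
\end{equation}
Let $\mathcal N$ be the set of all $(k,G,b)$ with $k>0$, $G\ge0$, and $b>0$ for
which this holds with some $\alpha$. The only parameter in $\mathcal N$ is
$h/\delta$. The critical acceleration $a_c=2b_c$ is given by the least $b$ in
$\mathcal N$ with $(k,G)$ in the strip (\ref{strip}). A minimum over an empty
set is understood as infinite.

Two lower bounds hold at any viscosity and for all $G\ge0$. The {\em first
bound} is
\begin{equation}
b>I_0\qquad\text{for }\alpha=0\text{ and }\alpha=\tfrac12 .\label{low1}
\end{equation}
For $\alpha=1/2$ it follows from $b=|V(1/2)|$ and Eq.~(\ref{ImV}). For
$\alpha=0$, Eq.~(\ref{neutral}) reads $G|V(1)|^2=2b^2\re V(1)$. Iteration of
Eq.~(\ref{V}) gives
\[
\re V(1)=\sum_{n\ge1}(-1)^{n-1}[G-X(n)]\pi_n,\qquad
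\pi_1=1,\quad \pi_n=\frac{b^2\pi_{n-1}}{|V(n)|^2}.
\]
Suppose that
\begin{equation}
|V(n)|>2b\qquad\text{for all }n\ge1 .\label{noharm}
\end{equation}
Since $X(n+1)\le4X(n)$ by Eq.~(\ref{P2}), both $\pi_n$ and $X(n)\pi_n$ decrease
strictly. The alternating sums then give $\re V(1)<G$, and therefore
$4b^2G\le G|V(1)|^2<2b^2G$, which is impossible. Thus the condition
(\ref{noharm}) excludes a harmonic mode. It holds for $b\le I_0$, because
$|V(n)|>I(n)\ge2nI_0$.

The {\em second bound} states that there is a pure number $\kappa>0$ with
\begin{equation}
b^2>\kappa\gamma(m+\gamma)\ge2\kappa\qquad\text{for }0\le\alpha<\tfrac12 .
\label{low2}
\end{equation}
For the proof put $\ell=m+\gamma$ and assume that such a mode exists with
$b^2\le\kappa\gamma\ell$, where $\kappa\le1/64$. For $x\ge1/2$ both $|W(x)|$ and
$|W(x+1)|$ are at least $\gamma/2$. By Eq.~(\ref{P1}) one of them is at least
$\ell/4$. Hence $b^2\le8\kappa|W(x)W(x+1)|$, and induction in Eq.~(\ref{V})
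gives $|V(x)/W(x)-1|\le1/2$. With $\Sigma=b^2/V$, Eq.~(\ref{neutral}) becomes
\begin{equation}
W(\alpha)=\Sigma(1+\alpha)+\overline{\Sigma(1-\alpha)} .\label{self}
\end{equation}
Since $|\Sigma(x)|\le2\kappa\ell$ for $x\ge1/2$, it follows that
$|W(\alpha)|\le\ell/16$.

For $y\ge3/4$, Eq.~(\ref{P1}) gives $|W(y)-W(\alpha)|\ge\ell/8$, so that
$|W(y)|\ge\ell/16\ge|W(\alpha)|$. Then
$X(y)-X(1/2)\le X(y)-X(\alpha)\le2|W(y)|$, and Eqs.~(\ref{P3}) and (\ref{P2})
yield $|W'(y)|\le40|W(y)|$. Differentiation of Eq.~(\ref{V}) leads to
$|V'/V|(y)\le80+\frac12|V'/V|(y+1)$, and hence to $|V'/V|\le160$. Consequently
\begin{equation}
|\Sigma'(y)|=O(\kappa\gamma)\qquad(y\ge\tfrac34).\label{Sig}
\end{equation}
For small $\kappa$ each of the following three cases is contradictory.

(i) If $\alpha=0$, then $|V(n)|^2\ge\gamma\ell/32>4b^2$ for $n\ge1$. This is the
condition (\ref{noharm}).

(ii) If $0<\alpha\le1/4$, the imaginary part of Eq.~(\ref{self}) gives
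$\gamma\alpha\le\im[\Sigma(1+\alpha)-\Sigma(1-\alpha)]=O(\kappa\gamma\alpha)$.

(iii) If $1/4<\alpha<1/2$, Eqs.~(\ref{ImV}) and (\ref{neutral}) give
$b^2\ge\gamma^2/8$. Hence $\ell\le2m$ and
$|V(\alpha)|=|\Sigma(1-\alpha)|\le4\kappa m$. By Eq.~(\ref{neutral}) the
quotient $U=[V(1-\alpha)-V(\alpha)]/(1-2\alpha)$ is a real multiple of
$V(\alpha)$, so that
\[
|\re U|\,\im V(\alpha)=|\im U|\,|\re V(\alpha)| .
\]
Equations (\ref{P1}), (\ref{P2}), and (\ref{Sig}) show that $\re U\le-m/2$ and
$\im U=O(I(\alpha))$. The left side is therefore at least $mI(\alpha)/2$, while
the right side is $O(\kappa mI(\alpha))$. This proves Eq.~(\ref{low2}).

The two bounds imply that {\em the part of $\mathcal N$ with $b\le\bar b$ is
compact} for every $\bar b$. Indeed, every neutral mode has
$b\ge\sqrt\kappa\,\gamma$, and $\gamma$ diverges for $k\to0$ and for
$k\to\infty$. Equation (\ref{rec}), taken at the largest $|\zeta_n|$, gives
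$|W(x)|\le2b$ for some $x\ge0$. Hence $x\le2b/\gamma$ and
$G\le X(2b/\gamma)+2b$. Finally, both sides of Eq.~(\ref{neutral}) are
continuous in all variables.

\section{\label{results}Results and discussion}

Let $b_*$ be the least $b$ in the whole set $\mathcal N$. The dimensional
acceleration
\begin{equation}
a_*=2\sqrt{\nu\omega^3}\;b_*(h/\delta)\label{floor}
\end{equation}
will be called the {\em floor}. The first result holds at any viscosity and any
finite depth.

(A) {\em The threshold $a_c$ is a nonincreasing function of $H_0$ and is never
smaller than $a_*$. It equals $a_*$ as soon as the strip contains a point where
$b_*$ is attained. For a linear magnetization law, $a_c$ is constant above a
finite field, whereas the threshold of the waves with $\theta=0$ diverges for
$H_0\to\infty$.}

The first two sentences hold because the strip widens with $H_0$ while
$\mathcal N$ stays fixed. For a linear law $Q(k,0)$ is proportional to $H_0^2$.
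By compactness the least $b$ in the region $G\ge G_0(k)$ is attained, and the
strip reaches that point at a finite field. The upper edge of the strip
eventually leaves every compact set, which gives the divergence.

The floor can be enclosed by {\em explicit bounds}. Let $b_*^{\rm p}$ be the
floor of the harmonic and subharmonic responses, which are those considered in
\cite{ML}. By Eq.~(\ref{low2}) it equals $b_*$ whenever
$b_*^{\rm p}\le\sqrt{2\kappa}$.

(B) {\em Put $\eta=I_0I_1/(3m^2)$. For every wave number $k'$ with
$\eta(k')\le1/20$,}
\begin{equation}
\min_kI_0(k)<b_*^{\rm p}<[1+\eta(k')]\,I_0(k') .\label{bracket}
\end{equation}

The left inequality is Eq.~(\ref{low1}). For the right one take $k=k'$,
$G=X(1/2)$, and $b=(1+\eta)I_0$, and write $V_n=V(n+1/2)$. From $I_1\ge3I_0$ one
has $b^2\le1.11\eta m^2\le m^2/16$. Equation (\ref{P1}) gives
$|W(n+1/2)|\ge n(n+1)m$, and by induction $|V_n|\ge[n(n+1)-1/80]m$ for $n\ge1$.
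In the series for $\im V_1$ generated by Eq.~(\ref{ImV}), the ratio of
successive terms is at most $(5/3)^3/(16\times5.98^2)<0.009$. Hence
$\im V_1\le1.01I_1$, and
\[
\frac{|V_0|^2}{b^2}=\frac{1}{(1+\eta)^2}+\frac{2I_0\im V_1+b^2}{|V_1|^2}
\le1-1.85\eta+\frac{6.06+1.11}{3.95}\,\eta<1 .
\]
For $b\to0$, on the other hand, $|V_0|\to I_0>0$. The equation $|V_0|=b$ thus
has a root below $(1+\eta)I_0$, which proves (B).

The approximation $b\simeq I_0$ is that of M\"uller {\it et al.} \cite{Muller}.
With the unexpanded function (\ref{D}) it is a strict lower bound at any
viscosity. If $k'$ is taken at the minimum of $I_0$, Eq.~(\ref{bracket})
determines the floor with a relative error below $\eta$.

The orientation of the rolls depends on the {\em shape of the neutral set},
since a second local minimum could compete with the floor. This is excluded by
the next result.

(C) {\em There are pure numbers $b_1>0$ and $h_1$ with the following property.
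For $h\ge h_1\delta$ one has $b_*\le b_1$, and the floor is attained at a single
point $(k_*,G_*)$ by a subharmonic mode. Every other point of $\mathcal N$ with
$b\le b_1$ is joined to this one by a path in $\mathcal N$ along which $b$
decreases strictly.}

The proof has three steps. The first is an estimate of $D$. For $x\ge1/2$ one
has $\re q\ge1/2$. If $kC$ is small, so are $k$ and $1/h$, and Eq.~(\ref{D})
gives
\begin{equation}
D(ix)+mx^2=4ixkC+(ix)^{3/2}S^{-2}+O\big(x^{3/2}kC\,(kC+S^{-2})\big).
\label{exp1}
\end{equation}
Put $E=e^{-2d}$. For a small pure number $\epsilon$, let $\mathcal J$ be the
interval of wave numbers with $k\le\epsilon$ and $E\le\epsilon$. Choose
$b_1\le\min(\sqrt{2\kappa},\epsilon/4)$. A neutral mode with $b\le b_1$ is
subharmonic by Eq.~(\ref{low2}), and it has $kC\le I_0<b_1$. Equation
(\ref{exp1}) gives $I_0=(2kC+S^{-2}/4)[1+O(b_1)]$, so that
$E\le S^{-2}/4\le2b_1$. Hence $k$ is an interior point of $\mathcal J$.

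On $\mathcal J$ one has $d\ge1$ and $1/h\le\epsilon$. Let $L=k\partial_k$ at
fixed $h$, and let $u_j=k+d^jE$, so that $u_1^2\le u_0u_2$. Then
\begin{equation}
L^j\big[D(ix)+mx^2-4ixk-4(ix)^{3/2}E\big]=O(\epsilon x^{3/2}u_j),
\qquad j=0,1,2 .\label{exp2}
\end{equation}
This follows from Eq.~(\ref{D}) by the product rule. The operator $L^j$
preserves the bounds for the powers of $k$, $q$, and $P$, and it multiplies
those for $E$, $C-1$, and $S^{-1}$ by $O(d^j)$. The quantities $\coth qh-1$ and
$1/\sinh qh$ and their two derivatives are $O(h^2e^{-h/2})=O(\epsilon)$. In the
last term of Eq.~(\ref{D}) one uses $d^j/S=O(1)$.

The second step is the minimization over $G$. Put $x_n=n+1/2$ and
\[
\xi=\frac Gm-\frac14,\qquad \tau=\frac{b^2}{m^2},\qquad
f_n=\frac{D(ix_n)+mx_n^2}{m},\qquad
\|f\|=\sup_{n\ge0}\frac{|f_n|}{x_n^{3/2}} .
\]
By Eq.~(\ref{exp2}), $\|L^jf\|=O(ku_j)$. Since $W(x_n)/m=\xi-n(n+1)+f_n$, the
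subharmonic condition is
\begin{equation}
\tau=|\xi+f_0-\tau\Phi(\xi,\tau,f)|^2,\qquad \Phi=m/V(3/2).\label{tau}
\end{equation}
The function $\Phi$ contains no further parameter. It is bounded and analytic
near the origin, where all denominators of its continued fraction exceed unity
in modulus. By the implicit function theorem, Eq.~(\ref{tau}) has a unique
solution $\tau(\xi,f)$ in a fixed neighborhood of the origin. This solution is
real analytic, and it equals $(\xi+\re f_0)^2+(\im f_0)^2$ up to terms of third
order. It is therefore strictly convex in $\xi$, with its minimum at
\begin{equation}
\xi=-\re f_0+O(\|f\|^2),\qquad \tau=(\im f_0)^2+\Theta(f),\label{valley}
\end{equation}
where $\Theta$ is analytic and $O(\|f\|^3)$. All neutral points with $b\le b_1$
lie in this neighborhood, because $\tau\le k^2b^2$ and
$|\xi+f_0|\le k(b+b^2/I_1)\le kb+b^2/3$.

The third step is the minimization along the valley (\ref{valley}). Its height
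$b_v(k)$ satisfies $b_v^2=I_0^2+m^2\Theta$. The chain rule gives
$L^j(m^2\Theta)=O(ku_0^2u_j)$. By Eq.~(\ref{exp2}), $I_0$ is comparable to $u_0$
and $L^jI_0=O(u_j)$. Hence
\begin{equation}
L^j(b_v-I_0)=O(ku_0u_j),\qquad j=0,1,2,\label{bv}
\end{equation}
and consequently
\begin{align*}
Lb_v&=2k-2dE+O(\epsilon u_1),\\
L^2b_v&=2k-2dE+4d^2E+O(\epsilon u_2).
\end{align*}
At a stationary point $k=dE[1+O(\epsilon)]$, and so
$L^2b_v=4d^2E[1+O(\epsilon)]>0$. Every stationary point in the interval
$\mathcal J$ is thus a strict minimum, and there is at most one. For large $h$
the wave number $(\ln h)/(2h)$ lies in $\mathcal J$ and has
$b_v=O(h^{-1}\ln h)\le b_1$. The floor is therefore attained inside
$\mathcal J$, at this stationary point. The required path runs at fixed $k$ into
the valley and then along the valley to $k_*$. This proves (C).

The {\em position of the floor} follows from the same formulas. At the minimum
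$hE=1+O(\epsilon)$, so that $2d=\ln h+O(1)$ and $u_0,u_1=O(k)$. One more order
in Eq.~(\ref{D}) gives
\[
I_0=2kC+\frac{1+2kC}{4S^2}-2k^2+O(k^3),
\]
in agreement with \cite{Muller}. Together with Eq.~(\ref{bv}) this yields
\begin{equation}
b_v=2k+E+6kE+2E^2-2k^2+O(k^3).\label{bv2}
\end{equation}
The remainder stays $O(k^3)$ under $L$, since $dE=O(k)$. The condition $Lb_v=0$
now becomes $hE=1-8k-E+O(k^2)$. Moreover, Eqs.~(\ref{valley}) and (\ref{exp1})
give $G_*=X(1/2)+O(k^3)=m/4+O(k)$. In dimensional form, with
$\Lambda=\ln(h/\delta)$, one obtains
\begin{subequations}
\label{laws}
\begin{align}
a_*&=\frac{2\nu\omega}{h}\Big[1+\Lambda
+\frac\delta h\Big(2+3\Lambda-\frac{\Lambda^2}2\Big)
+O\Big(\frac{\Lambda^3\delta^2}{h^2}\Big)\Big],\\
k_*&=\frac1{2h}\Big[\Lambda+\frac\delta h(1+4\Lambda)
+O\Big(\frac{\Lambda^2\delta^2}{h^2}\Big)\Big],\\
G_*&=\frac{\omega^2}{4k_*\tanh k_*h}
\Big[1+O\Big(\frac{\Lambda^2\delta^2}{h^2}\Big)\Big].
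\end{align}
\end{subequations}

The {\em orientation of the rolls} is decided by
\begin{equation}
\Delta=G_*-g_0-\sigma k_*^2/\rho ,
\end{equation}
which is the stiffness that the field has to supply at the floor.

(D) {\em Let $h\ge h_1\delta$, $H_0>0$, and $a_c\le2b_1\sqrt{\nu\omega^3}$. The
first unstable waves are subharmonic, and their orientation is as follows.}
\begin{itemize}
\item {\em If $\Delta\le0$, then $\theta=\pi/2$. The rolls are parallel to the
field, and $a_c$ has its zero-field value.}
\item {\em If $0<\Delta<Q(k_*,0)$, the rolls are oblique. Their angle is the
unique root of $Q(k_*,\theta)=\Delta$, and $a_c=a_*$ and $k_c=k_*$ hold
exactly.}
\item {\em If $\Delta\ge Q(k_*,0)$, then $\theta=0$. The rolls are perpendicular
to the field, and $a_c$ decreases strictly with $H_0$ as long as
$\Delta>Q(k_*,0)$.}
\end{itemize}

For the proof put $\chi=[G-G_0(k)]/Q(k,0)$, so that the strip is $0\le\chi\le1$.
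Let $\chi_*=\Delta/Q(k_*,0)$ be the value at the floor. If $0\le\chi_*\le1$, the
floor is available, and by (C) it is the only minimizer. Otherwise take any
minimizer in the strip and follow the path of (C). All later points of the path
have a smaller $b$ and must lie outside the strip. Being connected, they all lie
on the same side as $\chi_*$. By continuity the minimizer has $\chi=0$ if
$\chi_*<0$, and $\chi=1$ if $\chi_*>1$. In the latter case a stronger field
brings an initial piece of the path into the strip and lowers $a_c$. This proves
(D).

In the oblique case the assumption on $a_c$ holds automatically. It holds in all
three cases, and for all fields, if the zero-field waves are weakly damped. To
see this, let $k_0$ solve $(g_0k_0+\sigma k_0^3/\rho)\tanh k_0h=\omega^2/4$. In
scaled units $G_0/m$ is at most $1/8$ at $k_0/2$ and at least $1/2$ at $2k_0$,
whereas $G/m$ is close to $1/4$ in the valley. The curve $G=G_0(k)$ thus crosses
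the valley between these wave numbers, provided that they lie in $\mathcal J$.
Hence $b_c=O(k_0\delta+e^{-k_0h})$, and (D) applies whenever $k_0\delta$ and
$1/(k_0h)$ are below a certain pure number.

The path argument also establishes the {\em nonmonotonic dependence} reported in
\cite{ML}. Define $H_*$ by $Q(k_*,0)=\Delta$, with $H_*=0$ for $\Delta\le0$ and
$H_*=\infty$ if $Q(k_*,0)<\Delta$ in every field. A descending path which starts
on the upper edge of the strip for a field $H_0$ crosses the upper edges for all
fields between $H_0$ and $H_*$. As long as it stays below
$2b_1\sqrt{\nu\omega^3}$, the threshold of the waves with $\theta=0$ therefore
decreases strictly for $H_0<H_*$ and increases strictly for $H_0>H_*$. For a
linear law with permeability $\mu_r$, the factor $Y$ depends on neither $\theta$
nor $H_0$. For $\Delta>0$ one recovers the rule $\cos\theta=H_*/H_0$ of
\cite{ML}, now with
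\begin{equation}
H_*^2=\frac{\rho\,[1+Y(k_*h)]\,\Delta}{\mu_0(\mu_r-1)^2k_*} .
\end{equation}

The {\em critical depth} $h_c$, at which the minimum disappears, is defined by
$\Delta=0$. By Eqs.~(\ref{laws}) this requires
$k_*=k_0[1+O(\Lambda^2\delta^2/h^2)]$, that is,
\begin{equation}
2k_0h_c=\Lambda_c+\frac{\delta}{h_c}(1+4\Lambda_c)
+O\Big(\frac{\Lambda_c^3\delta^2}{h_c^2}\Big),\qquad
\Lambda_c=\ln\frac{h_c}\delta .
\end{equation}
The condition $\Delta=0$ contains no magnetic quantity. The critical depth is
therefore the same for all magnetization laws.

{\em Magnetic saturation} restricts the arbitrary orientation found for a linear
law. If $M\to M_s$ for $H\to\infty$, then $\mu_c$, $\mu_t$, and $Y$ tend to
unity. Under the assumptions of (D), oblique rolls occur in some field if and
only if
\begin{equation}
0<\Delta<\frac{\mu_0M_s^2k_*}{2\rho} .\label{window}
\end{equation}
Their angle then increases with the field towards a limit
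$\theta_\infty<\pi/2$, where
$\cos^2\theta_\infty=2\rho\Delta/(\mu_0M_s^2k_*)$. For $h\to\infty$ the ratio
$\Delta/k_*\simeq\omega^2/(4k_*^2)$ diverges and the condition (\ref{window})
fails. In a sufficiently deep layer the rolls thus remain perpendicular to the
field, however strong it is.

The {\em scaling law} of \cite{ML} represents $\bar a_c=2a_c/(\nu\omega k_c)$,
for a subharmonic response, as a function of $d=k_ch$ alone. For oblique rolls
both quantities depend only on $h/\delta$, so that the data of all fluids fall
exactly on one curve. From Eq.~(\ref{bv2}) and $hE=1+O(k)$ this curve is
\begin{equation}
\bar a_c=8+\frac4d+O(de^{-2d}).
\end{equation}
Away from the floor the collapse is limited to a finite range of parameters, as
can also be inferred from \cite{Muller}. Indeed, for $\nu\to0$ at a fixed large
$k_0h$, the value of $d$ stays between $k_0h/2$ and $2k_0h$. Equations
(\ref{low1}) and (\ref{exp1}) show that $\bar a_c$ then diverges at least in
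proportion to $h/\delta$.

Finally, the formulas can be compared with the {\em example} of \cite{ML}. This
comparison is an evaluation by hand and is not part of the proofs. The
parameters are $\nu=5.88\times10^{-6}$~m$^2$/s, $\sigma=0.0265$~N/m,
$\rho=1020$~kg/m$^3$, and $\omega/2\pi=100$~Hz. At $h=1.13$~mm one has only
$h/\delta=11.68$, and so Eq.~(\ref{D}) is used instead of the series
(\ref{laws}). It gives $I_0=0.3245$, $0.3224$, and $0.3226$ at $d=1.6$, $1.7$,
and $1.8$. The minimum lies near $d=1.74$, where $\eta\approx0.002$. The two
sides of Eq.~(\ref{bracket}) thus differ by about $0.2\%$, and they correspond
to an acceleration of $24.6$~m/s$^2$. With $G_*\simeq X(1/2)$ one finds
$G_*\approx70.3$~m/s$^2$ and $G_0\approx71.4$~m/s$^2$, so that
$\Delta\approx-1$~m/s$^2$. An increase of $h$ by $1\%$ at the same $d$ raises
$\Delta$ by about $2$~m/s$^2$. The estimated change of sign lies between $1.13$
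and $1.14$~mm, which is the interval obtained numerically in \cite{ML}.

\section{\label{conc}Conclusion}

The Faraday threshold of a ferrofluid in a horizontal field has been reduced to
a minimization over a strip in the plane of wave number and stiffness. At any
viscosity it is bounded from below by a floor which depends only on the depth,
the viscosity, and the frequency. For weak damping the floor has been proved to
be the only minimum, and its position is given by Eqs.~(\ref{laws}). The rolls
are parallel, oblique, or perpendicular to the field according to whether this
position lies below, inside, or above the strip. The optimal field, the critical
depth, and the limiting angle of a saturating fluid follow from this criterion.
In particular, two ferrofluids with equal kinematic viscosity form oblique rolls
at the same acceleration and with the same wavelength, if the depth and the
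frequency are equal.

The numbers $b_1$ and $h_1$ have not been evaluated, and the uniqueness of the
minimum has not been proved for strong damping. Magnetic relaxation and chains
\cite{ML2} make the dissipation depend on the field and lie outside the model.
Whether the two oblique directions $\pm\theta$ give rolls or a rhombic pattern
above onset is a nonlinear question which is not decided here.

\end{document}
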